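# A Short Proof of the Information Cost Tradeoff for Augmented Index

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chakrabarti, Cormode, Kondapally and McGregor [*FOCS*, 2010] proved that in a low-error protocol for AUGMENTED-INDEX, Alice reveals $\Omega(n)$ bits of information or Bob reveals $\Omega(1)$, even on inputs where the answer is always $0$. We give a one-page proof that uses only the rectangle property and basic facts about entropy. The idea is to count certain "skewed" positions lying to the right of Bob's index. The count is small unless Alice reveals a lot, yet it suffices to locate the index. The same argument yields the whole tradeoff curve, for every constant error below $1/2$.

## 1 Introduction

Magniez, Mathieu and Nayak [7] tied the streaming complexity of DYCK(2) to the information that two players must reveal when solving AUGMENTED-INDEX. Their lower bound covered a single pass. Extending it to many passes required an information cost tradeoff for protocols with unrestricted interaction. That tradeoff is the main theorem of Chakrabarti, Cormode, Kondapally and McGregor [2], and it was found independently by Jain and Nayak [5]. This paper gives a simpler proof of it.

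**Background and Earlier Proofs.** In AUGMENTED-INDEX, Alice holds $x \in \{0,1\}^n$. Bob holds an index $k$, the first $k-1$ bits of $x$, and a bit $c$. They must decide whether $x_k = c$. For plain INDEX, tradeoffs of the form $a \ge n/2^{O(b)}$ between Alice's cost $a$ and Bob's cost $b$ go back to Miltersen et al. [8] for communication and to Jain, Radhakrishnan and Sen [6] for information. The streaming application adds two difficulties. The players' inputs overlap, and information is measured under an "easy" distribution on which $x_k = c$ always holds.

Here is what we prove. Theorem 2.3 gives the precise statement.

**Theorem 1.1** (Informal)**.** *Suppose a randomized protocol for* AUGMENTED-INDEX *has error at most $1/8$, and that under the easy distribution Alice reveals $a$ bits and Bob reveals $b$ bits. Then $a + 1 = \Omega(n/4^b)$. In particular, $a = \Omega(n)$ or $b = \Omega(1)$.*

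The last sentence, for error $1/\log^2 n$, is Theorem 2.3 of [2]. (Our references to [2] use its April 2010 version; it was later strengthened.) We know of three earlier proofs.

- The proof in [2] averages twice to isolate one "fat" transcript. It removes the conditioning on $x_k=c$ from that transcript's entropies. It then reaches a contradiction through two uses of Pinsker's inequality and two of Jensen's inequality for the inverse binary entropy function.
- Jain and Nayak [5] handle constant error below $1/4$. They compare transcript distributions in Hellinger distance, using its joint convexity, its relation to $\ell_1$ distance, the average encoding theorem and the cut-and-paste lemma. Nayak and Touchette [10] carry this approach over to quantum protocols.
- Chakrabarti and Kondapally [3] extend the theorem to the full tradeoff $a \ge n/2^{O(b)}$.

Our proof selects no transcript, fixes no coins, and uses no distance between distributions. It reaches the full tradeoff directly, with no separate argument for large $b$.

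**Ramifications.** Theorem 1.1 can be used in place of the original in the direct sum argument of [2]. This gives the known $\Omega(\sqrt N/p)$ space bounds for $p$-pass recognition of DYCK(2) and of priority queue transcripts of length $N$. In Section 3 we vary one constant in the proof to cover all errors below $1/2$. At the error level of [2], the bound becomes $a+1 = \Omega(n/2^b)$, which is tight up to a constant factor.

**Highlights.** By the rectangle property, each transcript assigns a weight to every possible input of Alice. Call a position $j$ of $x$ *skewed* if the two one-bit extensions of $x_{1:j-1}$ carry very different total weights. The proof consists of three observations.

1. Position $k$ is usually skewed, since otherwise the protocol could not tell $c = x_k$ from $c \ne x_k$.
2. Each skewed position to the right of $k$ costs Alice a constant amount of information, so there are $O(a)$ of them on average.
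3. Hence $k$ is usually one of the last $O(a+1)$ skewed positions. Alice can list these herself, so she has learned a lot about $k$ unless $a$ is large.

Several ingredients are borrowed. The rectangle property for private coins appears in Bar-Yossef et al. [1]. Summing Alice's factor over the extensions of a prefix is done in [2], on the way to their inequality (16). Charging Alice one bit at a time by the chain rule is familiar from one-way lower bounds [9]. Our statement of the result of [3] follows the summary in [5]. As we recall it, that proof also studies weights on the binary tree of prefixes, and we claim no novelty for this viewpoint. The simplification comes from steps 2 and 3, in which one count both bounds Alice's cost from below and serves as a short name for Bob's index.

## 2 Augmented Index and the Tradeoff

In the problem $\mathrm{AI}_n$, Alice's input is $x\in\{0,1\}^n$, and Bob's consists of $k\in[n]$, the prefix $x_{1:k-1}$, and $c \in \{0,1\}$. The desired output is $x_k\oplus c$. We pack Bob's entire input into the single string $y = x_{1:k-1}c$, whose length is $k$. Logarithms are to base 2, and $h$ is the binary entropy function.

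A protocol may use private coins and a public random string $R$, and may have any number of rounds. Let $M$ be its sequence of messages, which ends with the output bit. We take $R$ to be discrete. For a continuous public coin, read sums over transcripts as integrals against its law.

**Definition 2.1.** Let $\mu$ be the uniform distribution of $(X,K,C)$ on $\{0,1\}^n\times[n]\times\{0,1\}$. For $i \in \{0,1\}$, let $\mu_i$ be $\mu$ conditioned on $X_K\oplus C=i$, and write $\Pr_i$ for probability under $\mu_i$. As in [2], the *information costs* of a protocol $P$ are

$$a = \mathrm{icost}^A_{\mu_0}(P) := \mathrm I(M:X\mid K,C,R), \qquad b = \mathrm{icost}^B_{\mu_0}(P) := \mathrm I(M:K,C\mid X,R).$$

*All entropies, informations and expectations concerning a protocol are taken under $\mu_0$.* Under $\mu_0$, the pair $(X,K)$ is uniform and Bob's input is $Y=X_{1:K}$.

We call $T=(R,M)$ the *transcript*, and write $\mathrm{out}(T)$ for its output bit. Since $R$ is independent of the inputs, we have $a=\mathrm I(T:X\mid K,C)$ and $b=\mathrm I(T:K,C\mid X)$. The bit $C$ is a function of $(X,K)$, so

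$$b \;=\; \log n-\mathrm H(K\mid X,T). \tag{1}$$

The string $Y$ determines $(K,C)$ and is determined by $(X,K)$. So the chain rule gives $a=\mathrm I(T:Y\mid K,C)+\mathrm I(T:X\mid Y)$, and therefore

$$a \;\ge\; \mathrm I(T:X\mid Y) \;=\; \mathbb E[n-K]-\mathrm H(X\mid T,Y). \tag{2}$$

Before the main theorem, we recall the standard bound on the entropy of an integer with a given mean (see [4]).

**Lemma 2.2.** *If $Z$ takes values in $\{0,1,2,\ldots\}$ and $\mathbb E[Z]\le m$, then $\mathrm H(Z)\le\log\big(e(1+m)\big)$.*

*Proof.* We may assume $m>0$. Entropy is at most cross-entropy against the geometric distribution $i\mapsto m^i/(1+m)^{i+1}$. Hence $\mathrm H(Z)\le\log(1+m)+m\log(1+1/m)\le\log(1+m)+\log e$. □

**Theorem 2.3** (Main Theorem; formal version of Theorem 1.1)**.** *Let $P$ be a randomized protocol for $\mathrm{AI}_n$ with error $\varepsilon\le 1/8$ under $\mu$. Then its information costs satisfy*

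$$26a+1\;\ge\;\frac{n}{11\cdot 4^{b}}.$$

*In particular, either $b>1$ or $a\ge (n/44-1)/26$. So every protocol with error at most $1/\log^2 n$, under $\mu$ or in the worst case, has $\mathrm{icost}^A_{\mu_0}(P)=\Omega(n)$ or $\mathrm{icost}^B_{\mu_0}(P)=\Omega(1)$.*

*Proof.* A transcript $t=(r,m)$ occurs exactly when three independent events occur: $R=r$, Alice's private coins make her follow $m$, and Bob's private coins make him follow $m$. Given $t$, the probability of the second event depends only on $x$, and that of the third only on $y$. This is the rectangle property: there are nonnegative functions $f_t, g_t$ such that, for every legal input $(x,y)$,

$$\Pr[T=t\mid X=x,\,Y=y]=f_t(x)\,g_t(y).$$

For a string $u$ of length at most $n$, let $F_t(u)$ be the sum of $f_t(x)$ over all $x\in\{0,1\}^n$ that extend $u$. Under both $\mu_0$ and $\mu_1$, each pair $(x,k)$ has probability $1/(n2^n)$. Summing over $x$, and writing $\bar c = 1-c$, we get

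$$\Pr\nolimits_0[T=t,\ Y=y,\ X\text{ extends }w]=\frac{g_t(y)\,F_t(w)}{n2^n}\quad\text{whenever $w$ extends or equals $y$}, \tag{3}$$

$$\Pr\nolimits_1[T=t,\ Y=uc]=\frac{g_t(uc)\,F_t(u\bar c)}{n2^n}. \tag{4}$$

Call a string $u$ of length less than $n$ *skewed for $t$* if one of $F_t(u0)$ and $F_t(u1)$ is more than twice the other. Define

$$S:=\{j\in[n] : X_{1:j-1}\text{ is skewed for }T\},\qquad N:=|\{j\in S: j>K\}|,\qquad q:=\Pr\nolimits_0[K\in S].$$

Note that *the set $S$ is a function of $X$ and $T$ alone*. We now prove the three observations from the introduction.

**Claim 2.4.** *We have $q\ge 1-4\varepsilon$.*

*Proof.* Suppose $u$ is not skewed for $t$. Then $F_t(uc)\le 2F_t(u\bar c)$ for both bits $c$. So (3), with $w=y=uc$, and (4) give

$$\Pr\nolimits_0[T=t,\ Y=uc]\le 2\Pr\nolimits_1[T=t,\ Y=uc].$$

Summing over all such $t,u,c$ with $\mathrm{out}(t)=0$ yields $\Pr_0[K\notin S,\ \mathrm{out}(T)=0]\le 2\Pr_1[\mathrm{out}(T)=0]$. The error probabilities under $\mu_0$ and $\mu_1$ add up to $2\varepsilon$, so

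$$1-q\;\le\;\Pr\nolimits_0[\mathrm{out}(T)=1]+2\Pr\nolimits_1[\mathrm{out}(T)=0]\;\le\;4\varepsilon. \qquad \square$$

**Claim 2.5.** *We have $\mathbb E[N]\le 13a$.*

*Proof.* Consider the bit $X_j$ conditioned on $T=t$, $Y=y$ and $X_{1:j-1}=u$. If $j\le|y|$, it is determined. If $j>|y|$, then by (3) its two values have probabilities proportional to $F_t(u0)$ and $F_t(u1)$. Its entropy is then at most $1$, and at most $h(1/3)<12/13$ if $u$ is skewed for $t$. By the chain rule,

$$\mathrm H(X\mid T,Y)\;\le\;\sum_{j=1}^n\Big(\Pr\nolimits_0[j>K]-\tfrac1{13}\Pr\nolimits_0[j>K,\ j\in S]\Big)\;=\;\mathbb E[n-K]-\tfrac1{13}\mathbb E[N].$$

Now apply (2). □

**Claim 2.6.** *If $q>0$, then $1+\mathbb E[N]/q\;\ge\; n\big/\big(e\,2^{(b+1)/q}\big)$.*

*Proof.* When $K\in S$, the index $K$ is the $(N+1)$th largest element of $S$, so it is determined by $X$, $T$ and $N$. Since $\mathbb E[N\mid K\in S]\le\mathbb E[N]/q$, Lemma 2.2 gives

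$$\mathrm H(K\mid X,T,\,K\in S)\;\le\;\mathrm H(N\mid K\in S)\;\le\;\log\big(e(1+\mathbb E[N]/q)\big).$$

When $K\notin S$, we bound the entropy of $K$ by $\log n$. Specifying which case holds takes at most one bit. So, by (1),

$$\log n-b\;=\;\mathrm H(K\mid X,T)\;\le\;1+(1-q)\log n+q\log\big(e(1+\mathbb E[N]/q)\big),$$

which rearranges to the claim. □

Since $\varepsilon\le1/8$, Claim 2.4 gives $q\ge1/2$. Claims 2.5 and 2.6 then give $1+26a\ge n/(4e\cdot4^b)$, and $4e<11$. For the last sentence of the theorem, note that $1/\log^2 n\le 1/8$ once $n\ge8$, and that worst-case error bounds the error under $\mu$. □

## 3 The Full Tradeoff Curve

The main theorem is now proved. This section records what else the same three claims give. The factor $2$ in the definition of "skewed" was arbitrary. Also, Claim 2.5 used $a$ only through the smaller quantity $a':=\mathrm I(T:X\mid Y)$, which is the definition of Alice's cost in [5].

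**Theorem 3.1.** *Let $P$ be a randomized protocol for $\mathrm{AI}_n$ with error $\varepsilon<1/2$ under $\mu$. Let $\lambda>1$ be such that $\gamma:=1-2\lambda\varepsilon$ is positive, and let $\kappa:=1-h\big(1/(1+\lambda)\big)>0$. Then*

$$1+\frac{a'}{\kappa\gamma}\;\ge\;\frac{n}{e\,2^{(b+1)/\gamma}}.$$

*Proof.* Call $u$ skewed for $t$ if one of $F_t(u0)$ and $F_t(u1)$ is more than $\lambda$ times the other. The proof of Claim 2.4 now gives $1-q\le 2\lambda\varepsilon$, that is, $q\ge\gamma$. In Claim 2.5, a skewed bit has entropy at most $1-\kappa$, so $\mathbb E[N]\le a'/\kappa$. Claim 2.6 is unchanged, and combining the three gives the result. □

Thus $a'+1\ge n/2^{O(b+1)}$ for every constant $\varepsilon<1/2$. This recovers the classical tradeoffs of [5] and [3]. In [5] the output need not be part of the transcript, but appending it raises each cost by at most one bit.

**Corollary 3.2.** *If $\varepsilon=O(1/\log n)$, then $a+1=\Omega(n/2^b)$.*

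*Proof.* Take $\lambda=2$, so that $1/\gamma=1+O(1/\log n)$. By (1) we have $b\le\log n$, and hence $(b+1)/\gamma=b+O(1)$. Now apply Theorem 3.1 and $a\ge a'$. □

**Tightness.** Let $n$ be a power of two and let $0\le\ell\le\log n$ be an integer. In the standard block protocol (see [2, 5]), Bob sends the top $\ell$ bits of $k-1$, Alice replies with the corresponding $n/2^\ell$ bits of $x$, and Bob announces the answer. This protocol never errs, and it has $b=\ell$ and $a\le n/2^\ell$. So Corollary 3.2 is optimal up to a constant factor. When $\ell=\log n$ we have $a=0$, so the additive constant is needed.

Now modify the protocol so that, with probability $2\varepsilon$ over the public coin, the players output $0$ at once. The error under $\mu$ becomes $\varepsilon$, while $b=(1-2\varepsilon)\ell$ and $a\le n/2^{b/(1-2\varepsilon)}$. Hence the coefficient of $b$ in the exponent cannot be smaller than $1/(1-2\varepsilon)$. Theorem 3.1 approaches this value as $\lambda\to1$.
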